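\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Dd}{\mathscr{D}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\CMSO}{\mathsf{CMSO}}
\newcommand{\wh}[1]{\widehat{#1}}

\title{A short proof that graph classes with unbounded shrubdepth transduce paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ossona de Mendez, Pilipczuk, and Siebertz showed that a graph class has bounded
shrubdepth unless the class of all paths can be $\FO$-transduced from it. We give
a short, self-contained proof of their theorem.

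The argument rests on one graph-theoretic statement. The edges of a bipartite
graph without long induced paths can be divided into a bounded number of pieces
so that in each piece, possibly after complementing inside components, a
half-graph-like pattern gets shorter. By iterating this, we express adjacency
through equalities between finitely many definable unary functions. A depth-first
search in the graph of these functions then yields a tree model of bounded height.

\medskip\noindent
\emph{Keywords:} shrubdepth, first-order transduction, Gy\'arf\'as path argument
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Background and the main result}

\paragraph*{Transductions.}
A transduction builds one graph out of another by means of logic. It marks some
arbitrarily chosen vertex subsets of the input, called \emph{colors}, and then
uses two fixed formulas to select the vertices and the edges of the output. A
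class $\Dd$ is \emph{transducible} from a class $\Cc$ if a single transduction
produces every member of $\Dd$ from some member of $\Cc$. The formulas may come
from first-order logic ($\FO$), monadic second-order logic ($\MSO$), or the
extension of the latter by modular counting ($\CMSO$).

\paragraph*{Shrubdepth.}
A class has \emph{bounded shrubdepth} if the vertices of each of its graphs can be
placed at the leaves of a tree of bounded height, and given boundedly many labels,
so that adjacency can be read from labels and least common ancestors. This dense
counterpart of treedepth is due to Ganian et al.~\cite{Ganian12,Ganian19}. They
proved that it is preserved by transductions in all three logics, and that the
class of all paths does not have it.

\paragraph*{Paths as the obstruction.}
Whether paths are the only obstruction for $\MSO$-transductions is part of a
problem of Blumensath and Courcelle~\cite{BC}. For $\CMSO$, a positive answer
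follows from the work of Kwon et al.~\cite{KMOW} on vertex-minors. The strongest
version, for $\FO$, was conjectured in~\cite{NOS} and established by Ossona de
Mendez, Pilipczuk, and Siebertz. It is the subject of this paper.

\begin{theorem}[\cite{OPS}]\label{thm:main}
Every graph class from which the class of all paths is not $\FO$-transducible has
bounded shrubdepth.
\end{theorem}

We know of two earlier proofs. The one in~\cite{OPS} partitions the vertices into
cographs, and then refines the partition by a second induction until all pairs of
parts form bi-cographs. It turns the result into a degenerate graph, and concludes
by two external results: degenerate graphs without long induced paths have bounded
treedepth~\cite{Sparsity}, and transductions preserve bounded
shrubdepth~\cite{Ganian19}. Later, M\"ahlmann~\cite{Mahlmann} obtained more,
namely a list of forbidden induced subgraphs. His argument relies on the
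description of bounded shrubdepth by flip-flatness~\cite{DMT}. The proof given
here needs none of these tools.

\subsection{The graph-theoretic statement}\label{sec:statement}

Let $R\subseteq V\times V$ be a relation on a finite set. We regard $R$ as a
bipartite graph whose sides are two disjoint copies of $V$, the \emph{rows} and
the \emph{columns}, with row $x$ adjacent to column $y$ when $(x,y)\in R$. A
\emph{restriction} of $R$ is a relation $R\cap(X\times Y)$ with $X,Y\subseteq V$.
A \emph{block} of $R$ is a connected component with at least one edge. We put
\begin{align*}
 \wh R&=\{(x,y)\colon \text{row $x$ and column $y$ lie in the same block of $R$}\},\\
 R^*&=\{(y,x)\colon (x,y)\in\wh R\setminus R\}.
\end{align*}
So $R^*$ arises by complementing each block and then exchanging rows with columns.
We measure progress by the following form of a half-graph.

\begin{definition}
A \emph{ladder} of length $n\geq1$ in $R$ is a sequence $v_1,\dots,v_n$ of
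vertices of one block, alternating between columns and rows and starting with a
column, in which a column $v_i$ and a row $v_j$ are adjacent exactly when $i<j$.
We write $\lambda(R)$ for the largest length of a ladder in $R$, with
$\lambda(\emptyset)=0$.
\end{definition}

The terms of a ladder are distinct, because a term lying between two terms of the
opposite side is adjacent to just one of them. Note also that $\lambda(R)=0$ only
if $R$ is empty.

\begin{theorem}\label{thm:split}
Let $R$ be a non-empty relation whose bipartite graph has no induced path on $t$
vertices. Then $R$ is the union of restrictions $R_1,\dots,R_t$ of $R$ such that
\[
 \lambda(R_i^*)<\lambda(R)\ \text{ for odd $i$}
 \qquad\text{and}\qquad
 \lambda(R_i)<\lambda(R)\ \text{ for even $i$}.
\]
\end{theorem}

We prove this in Section~\ref{sec:split}. In Section~\ref{sec:functions} we deduce
that, if paths are not transducible, then adjacency is a Boolean combination of
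conditions $f_i(x)=f_j(y)$ for finitely many definable functions $f_i$. In
Section~\ref{sec:tree} we join each vertex to its images under these functions.
Every path of the resulting graph is definable, hence short, and so a depth-first
search gives the desired tree.

Several ideas are borrowed. The layers in the proof of Theorem~\ref{thm:split}
come from the path argument of Gy\'arf\'as~\cite{Gyarfas}, and are essentially the
levels of the Gy\'arf\'as decomposition of~\cite{OPS}. That paper is also the
source of the plan of passing to a sparse graph, and of the use of hooks and
complementation to shorten half-graphs; it attributes this measure of progress
to~\cite{GPT}. Harms and Zamaraev~\cite{HZ} turned the recursion of~\cite{OPS}
into a communication protocol with equality queries, which is an analogue of our
Lemma~\ref{lem:encode} without definability. Unary functions were used to describe
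dense graphs by Gajarsk\'y et al.~\cite{SBE}. Depth-first search is the standard
way to bound treedepth by the length of a longest path~\cite{Sparsity}.

The savings come from three changes. First, the induction runs over all definable
relations, viewed as bipartite graphs. This removes the cographs, one of the two
inductions, and all merging of partitions. Second, ladders start on a prescribed
side and grow by single vertices. The first layer, which in~\cite{OPS} requires a
second decomposition nested in the first, is then no longer a special case. Third,
functions let us define arbitrary paths, not only induced ones, and let us write
down the tree directly. This removes both external results.

\subsection{Consequences}

The characterization stated in~\cite{OPS} follows as it does there.

\begin{corollary}
Let $\mathcal L$ be one of $\FO$, $\MSO$, and $\CMSO$. A graph class has bounded
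shrubdepth if and only if the class of all paths is not $\mathcal L$-transducible
from it.
\end{corollary}
\begin{proof}
By~\cite{Ganian19}, every class that is $\CMSO$-transducible from a class of
bounded shrubdepth has bounded shrubdepth, whereas the class of all paths has
unbounded shrubdepth. This gives one implication. The other is
Theorem~\ref{thm:main}, as $\mathcal L$ contains $\FO$.
\end{proof}

Our argument bypasses the cograph partitions of~\cite{OPS} and the forbidden
induced subgraphs of~\cite{Mahlmann}, and we do not reprove those results.

\section{Preliminaries}\label{sec:prelims}

\paragraph*{Graphs and tree models.}
Graphs are finite and simple, and $N(v)$ is the set of neighbors of $v$. In a
rooted forest, each node counts as its own ancestor and descendant. Two nodes are
\emph{comparable} if one is an ancestor of the other. A \emph{tree model} of a
graph $G$ is a rooted tree whose leaves are the vertices of $G$, together with a
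labelling of the leaves, such that the adjacency of two distinct vertices is
determined by their labels and their least common ancestor. A class has
\emph{bounded shrubdepth} if, for some $h$ and $k$, each of its graphs has a tree
model of height at most $h$ with at most $k$ labels.

\paragraph*{Transductions.}
From now on all formulas are first-order. A \emph{coloring} of a graph is an
expansion by unary predicates, which may overlap. A \emph{transduction} is given
by formulas $\psi(x)$ and $\varphi(x,y)$. On input $G$, it chooses any coloring of
$G$ and outputs the graph whose vertices are defined by $\psi$ and whose edges are
defined by $\varphi$. We do not allow copying of vertices; allowing it would only
weaken Theorem~\ref{thm:main}.

\paragraph*{Definability.}
Fix a class $\Cc$. A \emph{relation on $\Cc$} is a choice of a relation
$R^G\subseteq V(G)\times V(G)$ for every $G\in\Cc$. Vertex sets, paths, and partial
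functions from $V(G)$ to $V(G)$ are chosen in the same way. We omit the superscript,
and \emph{bounded} always means bounded by a constant independent of $G$.

A relation $R$ on $\Cc$ is \emph{definable} if there is one formula $\varphi(x,y)$
such that every $G\in\Cc$ has a coloring in which $\varphi$ defines $R^G$. A partial
function $f$ is definable if the relation $f(x)=y$ is. Any relation given by a
fixed formula in terms of finitely many definable relations and finitely many
arbitrary vertex sets is definable: use disjoint sets of predicates for the
relations, and one new predicate for each vertex set. In particular, restrictions
of definable relations are definable.

The hypothesis of Theorem~\ref{thm:main} enters only through the next observation.

\begin{fact}\label{fact:path}
Suppose that the class of all paths is not transducible from $\Cc$. For each
$G\in\Cc$, let $P$ be a path, possibly empty, with $V(P)\subseteq V(G)$; it need not
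be a subgraph of $G$. If the adjacency relation of $P$ is definable, then $|V(P)|$
is bounded.
\end{fact}
\begin{proof}
Otherwise, take $\varphi$ to define the adjacency of $P$, and let $\psi$ be a new
color marking an initial segment of $P$. This transduction outputs every path.
\end{proof}

\section{Shortening ladders: proof of Theorem~\ref{thm:split}}\label{sec:split}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
We construct induced subgraphs $H_1\supseteq H_2\supseteq\cdots$ of the bipartite
graph $R$. Each component $K$ of $H_i$ receives a \emph{hook} $h(K)$, which is a
vertex of $R$ with a neighbor in $K$. Let $H_1$ be the union of the blocks of $R$,
and let the hook of a block be any of its columns. Given $H_i$ and its hooks, put
\[
 L_i=\bigcup_{K\text{ a component of }H_i}\bigl(V(K)\cap N(h(K))\bigr)
 \qquad\text{and}\qquad H_{i+1}=H_i-L_i .
\]
Each component $K$ of $H_{i+1}$ lies in a component $K^+$ of $H_i$, its
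\emph{parent}. Since $K^+$ is connected and meets $L_i$, some vertex of
$V(K^+)\cap L_i$ has a neighbor in $K$. Let $h(K)$ be such a vertex. By
construction,
\begin{equation}\label{eq:hook}
 \text{$h(K^+)$ is adjacent to $h(K)$ and has no neighbor in $K$.}
\end{equation}
Hence for odd $i$ the hooks of $H_i$ are columns and $L_i$ consists of rows, and
for even $i$ it is the other way round.

We claim that $H_t$ is empty. Otherwise there are nested components
$K_1\supseteq\dots\supseteq K_t$ of $H_1,\dots,H_t$, with hooks $h_1,\dots,h_t$.
Let $j<\ell$. By~\eqref{eq:hook}, $h_j$ is adjacent to $h_{j+1}$ and has no neighbor
in $K_{j+1}$. As $h_\ell$ has a neighbor in $K_\ell\subseteq K_{j+1}$, we get
$h_\ell\neq h_j$. If $\ell\geq j+2$, then $h_\ell$ lies in
$K_{\ell-1}\subseteq K_{j+1}$, so it is not adjacent to $h_j$. Thus
$h_1,\dots,h_t$ is an induced path, a contradiction.

Let $R_i$ consist of the edges of $H_i$ with an endpoint in $L_i$. This is a
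restriction of $R$, because $L_i$ lies on one side. Since $H_t$ is empty, every
edge of $R$ belongs to one of $R_1,\dots,R_t$: take the least $i$ for which $L_i$
contains one of its endpoints.

Consider a block $B$ of $R_i$. It is an induced subgraph of $R$, and it lies in a
component $K$ of $H_i$. One side of $B$ is contained in $V(K)\cap L_i$, so $h(K)$
is adjacent to that entire side. Moreover, $B$, $h(K)$, and (if $i>1$) $h(K^+)$ lie
in one block of $R$. It now suffices to turn every ladder of $R_i$ for even $i$,
and of $R_i^*$ for odd $i$, into a longer ladder of $R$.

\emph{Case 1: $i$ is even.} A ladder of $R_i$ lies in some block $B$ as above, and
it is a ladder of $R$. If it ends with a column, append the row $h(K)$, which is
adjacent to all columns of $B$. If it ends with a row, append the column $h(K^+)$,
which by~\eqref{eq:hook} is adjacent to no row of $B$.

\emph{Case 2: $i$ is odd.} Take a ladder of $R_i^*$ and exchange rows with columns.
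We obtain an alternating sequence inside some block $B$ as above, and it starts
with a row. A row and a column of this sequence are non-adjacent in $R$ exactly
when the row comes first, so they are adjacent exactly when the column comes first.
Prepend the column $h(K)$, which is adjacent to all rows of $B$.
\end{proof}

\section{Encoding relations by functions}\label{sec:functions}

In this section and the next, $\Cc$ is a fixed class from which the class of all
paths is not transducible.

\begin{lemma}\label{lem:bounded}
If $R$ is definable, then the induced paths and the ladders of the bipartite graph
$R$ have bounded length.
\end{lemma}
\begin{proof}
For each $G$, choose a longest induced path of $R$, and let $X,Y\subseteq V(G)$ be
its sets of rows and of columns. Two distinct rows of $X$ are consecutive among the
rows of this path exactly when they have a common neighbor in $Y$. This defines a
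path with vertex set $X$. So $|X|$ is bounded by Fact~\ref{fact:path}, and
$|Y|\leq|X|+1$.

For a longest ladder, argue in the same way. The columns of the ladder that are
adjacent to just one of two given rows of the ladder are those lying between them.
So the two rows are consecutive exactly when $Y$ contains precisely one such
column.
\end{proof}

\begin{definition}
A relation on $\Cc$ is \emph{encodable} if there are definable partial functions
$f_1,\dots,f_m$ such that the relation is a fixed Boolean combination of the
conditions $f_i(x)=f_j(y)$, for $1\leq i,j\leq m$. A condition is false when either
side is undefined.
\end{definition}

Encodable relations are definable. They are closed under Boolean combinations and
under exchanging $x$ with $y$.

\begin{lemma}\label{lem:blocks}
If $R$ is definable, then $\wh R$ is encodable and $R^*$ is definable.
\end{lemma}
\begin{proof}
Shortest paths are induced, so by Lemma~\ref{lem:bounded} the blocks of $R$ have
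bounded diameter. Hence lying in the same block is expressed by a fixed formula in
terms of $R$, both for two rows and for a row and a column. Let $S\subseteq V(G)$
be a set of rows with exactly one member in each block. Let $f(x)$ be the member
of $S$ in the block of row $x$, and let $g(y)$ be the member of $S$ in the block of
column $y$; both are undefined at isolated vertices. Then $f$ and $g$ are definable,
and $(x,y)\in\wh R$ if and only if $f(x)=g(y)$. Finally, $R^*$ is given by a formula
in terms of $R$ and $\wh R$.
\end{proof}

\begin{lemma}\label{lem:encode}
Every definable relation is encodable.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:bounded}, it is enough to show for every $n$ that all definable
relations $R$ with $\lambda(R)\leq n$ throughout $\Cc$ are encodable. We use
induction on $n$. If $n=0$, then $R$ is empty and the claim is trivial.

Let $n\geq1$. By Lemma~\ref{lem:bounded}, there is a constant $t$ such that $R$ has
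no induced path on $t$ vertices. Apply Theorem~\ref{thm:split} for each $G\in\Cc$
to write $R=R_1\cup\dots\cup R_t$, taking all $R_i$ empty where $R$ is empty. Each
$R_i$ is a restriction of $R$, hence definable. For even $i$ we have
$\lambda(R_i)\leq n-1$, so $R_i$ is encodable by induction. For odd $i$, the
relation $R_i^*$ is definable by Lemma~\ref{lem:blocks} and satisfies
$\lambda(R_i^*)\leq n-1$, so it is encodable by induction. Since $\wh{R_i}$ is
encodable by Lemma~\ref{lem:blocks}, and
\[
 (x,y)\in R_i\iff (x,y)\in\wh{R_i}\ \text{ and }\ (y,x)\notin R_i^*,
\]
the relation $R_i$ is encodable in this case too. Therefore so is the union $R$.
\end{proof}

\section{Building a tree model: proof of Theorem~\ref{thm:main}}\label{sec:tree}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:encode}, the edge relation of the graphs $G\in\Cc$ is encodable,
say by $f_1,\dots,f_m$. Let $\Gamma$ be the graph on $V(G)$ that joins each $v$ to
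every $f_i(v)$ that is defined and different from $v$.

Choose a longest path $P$ of $\Gamma$, not necessarily induced. Let $Z_i$ be the
set of vertices $v$ for which $\{v,f_i(v)\}$ is an edge of $P$. Then $x$ and $y$
are adjacent in $P$ if and only if
\[
 \bigvee_{i=1}^m\Bigl[\bigl(x\in Z_i\wedge f_i(x)=y\bigr)\vee
                      \bigl(y\in Z_i\wedge f_i(y)=x\bigr)\Bigr].
\]
By Fact~\ref{fact:path}, there is thus a constant $s$ such that every path of
$\Gamma$ has at most $s$ vertices.

Let $F$ be a depth-first search forest of $\Gamma$. The ends of each edge of
$\Gamma$ are comparable in $F$, so $f_i(v)$, when defined, is comparable with $v$.
The \emph{depth} $d(v)$ of a vertex is the number of its ancestors in $F$. These
form a path of $\Gamma$, so $1\leq d(v)\leq s$. The label of $v$ consists of
\begin{itemize}
 \item the depth $d(v)$;
 \item the depths $d(f_1(v)),\dots,d(f_m(v))$, with $0$ for an undefined value; and
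 \item the set of depths of those ancestors of $v$ that are adjacent to $v$ in $G$.
\end{itemize}
There are at most $s(s+1)^m2^s$ labels. Form a tree $T$ from $F$ by adding a new
root, of depth $0$, above the roots of $F$, and by attaching to each vertex $v$ a
new leaf that represents $v$ and carries its label. The height of $T$ is at most
$s+1$.

To see that $T$ is a tree model of $G$, let $u\neq v$ be vertices, and let $e$ be
the depth of the least common ancestor of their leaves. We determine whether $u$
and $v$ are adjacent from $e$ and the two labels. If $e=d(u)$, then $u$ is an
ancestor of $v$, and the last entry of the label of $v$ gives the answer. The case
$e=d(v)$ is symmetric. Otherwise $u$ and $v$ are incomparable in $F$, and we claim
that for all $i$ and $j$,
\begin{equation}\label{eq:depth}
 f_i(u)=f_j(v)\iff 1\leq d(f_i(u))=d(f_j(v))\leq e .
\end{equation}
If the left side holds, then the common value is comparable with both $u$ and $v$.
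It cannot be a descendant of either, as $u$ and $v$ would then be comparable. So it
is a common ancestor, and its depth is at most $e$. If the right side holds, then
$f_i(u)$ is comparable with $u$ and has depth at most $e<d(u)$, so it is an ancestor
of $u$. Likewise, $f_j(v)$ is an ancestor of $v$. At each depth up to $e$, the
vertices $u$ and $v$ have the same ancestor, so $f_i(u)=f_j(v)$.

By~\eqref{eq:depth}, the labels and $e$ determine all the conditions
$f_i(u)=f_j(v)$, and these determine whether $u$ and $v$ are adjacent. Hence $\Cc$
has bounded shrubdepth.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC}
A.~Blumensath and B.~Courcelle,
\emph{On the monadic second-order transduction hierarchy},
Log. Methods Comput. Sci. \textbf{6} (2010), no.~2.

\bibitem{DMT}
J.~Dreier, N.~M\"ahlmann, and S.~Toru\'nczyk,
\emph{Flip-breakability: a combinatorial dichotomy for monadically dependent graph
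classes}, STOC 2024.

\bibitem{SBE}
J.~Gajarsk\'y, S.~Kreutzer, J.~Ne\v{s}et\v{r}il, P.~Ossona de Mendez, M.~Pilipczuk,
S.~Siebertz, and S.~Toru\'nczyk,
\emph{First-order interpretations of bounded expansion classes},
ACM Trans. Comput. Log. \textbf{21} (2020), no.~4; arXiv:1810.02389.

\bibitem{GPT}
J.~Gajarsk\'y, M.~Pilipczuk, and S.~Toru\'nczyk,
\emph{Stable graphs of bounded twin-width}, LICS 2022.

\bibitem{Ganian19}
R.~Ganian, P.~Hlin\v{e}n\'y, J.~Ne\v{s}et\v{r}il, J.~Obdr\v{z}\'alek, and
P.~Ossona de Mendez,
\emph{Shrub-depth: capturing height of dense graphs},
Log. Methods Comput. Sci. \textbf{15} (2019), no.~1, 7:1--7:25.

\bibitem{Ganian12}
R.~Ganian, P.~Hlin\v{e}n\'y, J.~Ne\v{s}et\v{r}il, J.~Obdr\v{z}\'alek,
P.~Ossona de Mendez, and R.~Ramadurai,
\emph{When trees grow low: shrubs and fast $\mathrm{MSO}_1$}, MFCS 2012.

\bibitem{Gyarfas}
A.~Gy\'arf\'as,
\emph{Problems from the world surrounding perfect graphs},
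Zastos. Mat. \textbf{19} (1987), 413--441.

\bibitem{HZ}
N.~Harms and V.~Zamaraev,
\emph{Randomized communication and implicit representations for matrices and graphs
of small sign-rank}, SODA 2024; arXiv:2307.04441.

\bibitem{KMOW}
O.~Kwon, R.~McCarty, S.~Oum, and P.~Wollan,
\emph{Obstructions for bounded shrub-depth and rank-depth},
J. Combin. Theory Ser. B \textbf{149} (2021), 76--91.

\bibitem{Mahlmann}
N.~M\"ahlmann,
\emph{Forbidden induced subgraphs for bounded shrub-depth and the expressive power
of MSO}, ICALP 2025; arXiv:2501.13903.

\bibitem{Sparsity}
J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez,
\emph{Sparsity: Graphs, Structures, and Algorithms}, Springer, 2012.

\bibitem{NOS}
J.~Ne\v{s}et\v{r}il, P.~Ossona de Mendez, and S.~Siebertz,
\emph{Structural properties of the first-order transduction quasiorder},
CSL 2022; arXiv:2010.02607.

\bibitem{OPS}
P.~Ossona de Mendez, M.~Pilipczuk, and S.~Siebertz,
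\emph{Transducing paths in graph classes with unbounded shrubdepth},
European J. Combin. (2025); arXiv:2203.16900.

\end{thebibliography}
\end{document}
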